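# Composition operators with subnormal finitely generated parts: exotic examples and a classification of symbols

Claude

*Autonomous unpublished manuscript*

**Abstract.** Budzyński, Jabłoński, Jung and Stochel constructed a non-hyponormal composition operator generating Stieltjes moment sequences over the directed graph with one loop and two branches. We replace the moment property by a much stronger requirement: the restriction to the span of the orbits of any $k$ $C^\infty$-vectors must be subnormal. We also replace directed graphs by arbitrary nonsingular transformations of standard measure spaces. For all $k$ and $n$, we determine exactly which transformations admit an equivalent measure whose composition operator meets this requirement without being $n$-hyponormal, and we do the same for subnormality. Over a circuit with $\eta$ branches, exactly $\eta$ vectors are needed to detect subnormality. For a non-invertible probability-preserving transformation, no finite number suffices.

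## 1. Preliminaries

### 1.1. Introduction

Subnormality of a bounded operator $T$ can be tested one vector at a time. By Lambert's theorem (see [11] and [13, Theorem 7]), it is equivalent to $\{\|T^jf\|^2\}_{j=0}^\infty$ being a Stieltjes moment sequence for every $f$. This fails for unbounded operators. Jabłoński, Jung and Stochel [7] found a non-hyponormal composition operator generating Stieltjes moment sequences over a directed tree with a vertex of infinite valency.

Let $\mathscr G_{\eta,\kappa}$ be the directed graph formed by a circuit of length $\kappa+1$ and $\eta$ infinite branches attached to one of its vertices. The main theorem of Budzyński, Jabłoński, Jung and Stochel [3, Theorem 5.5.2] provides such operators over the locally finite graphs $\mathscr G_{\eta,0}$, $\eta\ge2$. Recently the same authors [4] proved that $\mathscr G_{1,\kappa}$ carries one if and only if $\kappa\ge1$. They also showed that the moment property does not force injectivity.

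These examples live on discrete measure spaces, and the test they pass involves only the norms $\|T^jf\|$. The strongest test involving a single orbit is subnormality of the restriction of $T$ to the span of that orbit. Szafraniec [14] asked whether this test is sufficient. More generally, call $T$ *$k$-locally subnormal* if its restriction to the span of the orbits of any $k$ $C^\infty$-vectors is subnormal. We ask how many vectors a given symbol requires in order to detect hyponormality, $n$-hyponormality or subnormality.

Our main result, Theorem 5.2.1, answers this for every nonsingular transformation $\phi$ of a standard measure space. Let $b_j(x)$ be the number of possible positions at time $j$ of a backward orbit that starts at $x$ and never returns to $x$ (see Section 3.2). Some equivalent measure makes $C_\phi$ $k$-locally subnormal but not $n$-hyponormal if and only if $\phi$ is regular and
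$$\min_{0\le j\le n}\big(b_j(x)+n-j\big)>k$$
on a set of positive measure. Regularity means that $\phi$ is essentially onto and that its invertible part has an equivalent $\sigma$-finite invariant measure. On a discrete space it is just surjectivity. The corresponding answer for subnormality is Theorem 5.2.2.

The case $k=n=1$ over $\mathscr G_{\eta,0}$ already strengthens the existence assertion of [3, Theorem 5.5.2]. For $\eta=2$ we also give an example by an explicit formula (Theorem 5.4.1). At the other extreme, the classification covers every non-invertible probability-preserving transformation (Corollary 5.3.2). We do not decide when $k$-local subnormality, together with $n$-hyponormality for all $n$, implies subnormality.

The constructions in [3, 4] rest on N-extremal measures. Ours rests on a separation theorem, proved in Section 2, in which a Wronskian detects the number of generators. Producing operators by separating cones of polynomials is an established method; see Curto and Putinar [6]. The estimate in Section 2.1 is classical in Bernstein's weighted approximation problem (cf. [9, Chapter VI]). Section 3 describes the branching of a symbol, Section 4 contains the affirmative results, and Section 5 contains the examples.

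### 1.2. Notation and terminology

We write $\mathbb N=\{1,2,\dots\}$, $\chi_A$ for the characteristic function of $A$, and $\sim$ for equivalence of measures.

Let $T$ be an operator in a complex Hilbert space such that $\mathcal D^\infty(T)=\bigcap_j\mathcal D(T^j)$ is dense. It is *subnormal* if it has a normal extension in a possibly larger Hilbert space. It is *hyponormal* if $\mathcal D(T)\subseteq\mathcal D(T^*)$ and $\|T^*f\|\le\|Tf\|$ on $\mathcal D(T)$. It *generates Stieltjes moment sequences* if $\{\|T^jf\|^2\}_{j=0}^\infty$ is such a sequence for every $f\in\mathcal D^\infty(T)$.

We regard $\mathcal D^\infty(T)$ as a $\mathbb C[z]$-module, with $z$ acting as $T$. Over this principal ideal domain, finitely generated torsion-free modules are free, and a submodule of a module with $b$ generators can be generated by $b$ elements. We call $T$ *$k$-locally subnormal* if its restriction to each submodule with at most $k$ generators is subnormal in the closure of that submodule. Such an operator generates Stieltjes moment sequences.

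A *positive matrix polynomial of size $s$* is a matrix $Q$ with polynomial entries $Q^{ab}(z)=\sum_{p,q}Q^{ab}_{pq}z^p\bar z^q$, $1\le a,b\le s$, which is positive semidefinite at every $z\in\mathbb C$. For vectors in $\mathcal D^\infty(T)$ put
$$Q[f_1,\dots,f_s]=\sum_{a,b,p,q}Q^{ab}_{pq}\langle T^pf_a,T^qf_b\rangle,\qquad H_n[f_0,\dots,f_n]=\sum_{i,j=0}^n\langle T^if_j,T^jf_i\rangle .$$

**Theorem 1.2.1** ([5, Theorem 21]). *A densely defined operator with invariant domain is subnormal if and only if $Q[f_1,\dots,f_s]\ge0$ for all positive matrix polynomials $Q$ and all $f_1,\dots,f_s$ in its domain.*

If $g_c=\sum_aw_{ca}(T)f_a$ with $w_{ca}\in\mathbb C[z]$, then $Q[g]=\widetilde Q[f]$, where $\widetilde Q^{ab}=\sum_{c,d}Q^{cd}w_{ca}\overline{w_{db}}$ is again positive. Hence $T$ is $k$-locally subnormal if and only if the forms $Q[\,\cdot\,]$ of size $k$ are nonnegative on $\mathcal D^\infty(T)$.

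We call $T$ *$n$-hyponormal* if $H_n\ge0$ on $\mathcal D^\infty(T)$. The form $H_n$ corresponds to the positive matrix polynomial $[\bar z^az^b]_{a,b=0}^n$. The inequality $H_1\ge0$ says that $|\langle Tf,g\rangle|\le\|f\|\|Tg\|$. It is therefore equivalent to hyponormality when $\mathcal D^\infty(T)$ is a core.

## 2. Separation of moment functionals

### 2.1. Weighted estimates for polynomials

Fix a nondecreasing sequence $\{a_j\}_{j=1}^\infty$ of positive numbers with $\sum_j1/a_j<\infty$. For real $s$ set
$$\Omega(s)=\prod_j(1+s^2/a_j^2),\qquad\beta(s)=\prod_j(1+|s|/a_j)^2 .$$
Then $\log\beta(s)=o(s)$ as $s\to\infty$, and
$$\Omega(s)\ge\frac{s^{2j}}{(a_1\cdots a_j)^2},\qquad\Omega\Big(\sqrt{s_1^2+s_2^2}\Big)\le\Omega(s_1)\Omega(s_2).\tag{2.1.1}$$
Let $\lambda$ be planar Lebesgue measure and $d\lambda_\Omega=d\lambda(z)/\Omega(|z|)$. Let $L$ be the real space $L^1((1,\infty),dt/\Omega(\sqrt t))$.

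**Lemma 2.1.1.**

(i) *If polynomials $g_N(z,\bar z)$ are bounded in $L^1(\lambda_\Omega)$, then a subsequence of $g_N(z,w)$ converges locally uniformly on $\mathbb C^2$.*

(ii) *If polynomials $E_N(t)$ are bounded in $L$, then a subsequence converges locally uniformly on $\mathbb C$. If its limit grows at most polynomially on $(1,\infty)$, then the limit is a polynomial.*

*Proof.* Let $g$ be a polynomial in one variable and put $\|g\|=\int_{\mathbb R}|g|/\Omega$. The entire function $\Pi(\zeta)=\prod_j(1-\mathrm i\zeta/a_j)$ satisfies $\Omega(|\zeta|)\le|\Pi(\zeta)|^2\le\beta(|\zeta|)$ in the closed upper half-plane. Cauchy's formula for $g/\Pi^2$, and its counterpart in the lower half-plane, give
$$2\pi|\operatorname{Im}\zeta|\,|g(\zeta)|\le\beta(|\zeta|)\|g\|.$$
On the circle $|\zeta|=r$ we have $|r^2-\zeta^2|=2r|\operatorname{Im}\zeta|$. By the maximum principle, $|(r^2-\zeta^2)g(\zeta)|\le r\beta(r)\|g\|$ for $|\zeta|\le r$. Taking $r=|\zeta|+1$ yields
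$$|g(\zeta)|\le\beta(1+|\zeta|)\|g\|,\qquad\zeta\in\mathbb C.\tag{2.1.2}$$

For (i), apply (2.1.2) successively in the two real coordinates, and use (2.1.1) and Montel's theorem.

For (ii), take $g_N(\zeta)=\zeta E_N(1+\zeta^2)$. By (2.1.1), $\|g_N\|\le\Omega(1)\|E_N\|_L$. Thus the $E_N$ are locally bounded, and for any limit $E$ the function $\zeta E(1+\zeta^2)$ has exponential type zero. An entire function of exponential type zero with polynomial growth on $\mathbb R$ is a polynomial (cf. [1, Chapter 6]). ∎

### 2.2. The separation theorem

Fix $k,n\in\mathbb N$ and real polynomials $P_0,\dots,P_k$ such that

- (P1) each $P_i$ has degree $n$, satisfies $P_i(0)=1$, and has all its zeros in $(1,\infty)$;
- (P2) $P_0,\dots,P_k$ are linearly independent;
- (P3) $P_0$ and $P_1$ have no common zero.

When $P_i$ is used as a function of $z\in\mathbb C$, it stands for $P_i(|z|^2)$.

Let $\mathcal M$ be the set of tuples $h=(h_0,\dots,h_k)$ of functions holomorphic in $|z|>1/2$, with at most a pole at infinity, such that $h_i-h_0\in z\mathbb C[z]$ for all $i$. We consider two types of positive semidefinite matrix functions $G=[G_{ij}]_{i,j=0}^k$ on $\{|z|>1\}$.

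- *Type I:* $G_{ij}=\sum_{a,b=1}^kQ^{ab}h^a_i\overline{h^b_j}$, where $h^1,\dots,h^k\in\mathcal M$ and $Q$ is a positive matrix polynomial of size $k$.
- *Type II:* $G_{ij}=u_i\bar u_j$, where $u=\sum_{l=0}^{n-1}\bar z^lh^l$ and $h^0,\dots,h^{n-1}\in\mathcal M$.

**Theorem 2.2.1.** *There are bounded real Borel functions $\psi_0,\dots,\psi_k$ on $(1,\infty)$ such that the functional*
$$\Lambda(g_0,\dots,g_k)=\sum_{i=0}^k\int_{|z|>1}g_i(z)\psi_i(|z|^2)\,d\lambda_\Omega(z)$$
*satisfies $\Lambda(G_{00},\dots,G_{kk})\ge0$ for every $G$ of type I or II, while $\Lambda(P_0^2,\dots,P_k^2)<0$.*

*Proof.* Let $\mathcal K$ be the convex cone of finite sums of functions of the two types. Write $\widetilde g(t)$ for the mean of $g$ over the circle $|z|^2=t$. By the Hahn–Banach theorem in $L^{k+1}$, it suffices to exclude a sequence $G^N\in\mathcal K$ with $\widetilde G^N_{ii}\to P_i^2$ in $L$ for all $i$. Suppose there is one. We pass to subsequences freely, so we may also assume convergence almost everywhere.

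For $G\in\mathcal K$ put
$$D_{ij}=G_{ij}-G_{i0}-G_{0j}+G_{00},\qquad1\le i,j\le k.$$
By the definition of $\mathcal M$, $D$ extends to a positive matrix polynomial on all of $\mathbb C$, and $D(0)=0$.

*Step 1. The polynomials $E_i^N=\widetilde D^N_{ii}$ converge locally uniformly to $(P_i-P_0)^2$.*

On $(1,\infty)$ we have
$$\big|E^N_i-\widetilde G^N_{ii}-\widetilde G^N_{00}\big|=2\big|\operatorname{Re}\widetilde G^N_{i0}\big|\le2\big(\widetilde G^N_{ii}\widetilde G^N_{00}\big)^{1/2}.$$
By Lemma 2.1.1(ii), a subsequence of $E_i^N$ converges to a polynomial $E_i$ such that $E_i(0)=0$ and $|E_i-P_i^2-P_0^2|\le2|P_iP_0|$ on $(1,\infty)$. The rational function $(E_i-P_i^2-P_0^2)/(P_iP_0)$ is bounded on this half-line, which contains all its possible finite poles. It is therefore constant, and its value at $0$ is $-2$.

*Step 2. Reduction to single summands.*

Choose a closed annulus $K\subset\{|z|>1\}$, centred at $0$ and with nonempty interior, on which $P_0(P_1-P_0)$ has no zero. Define nonnegative additive functionals on $\mathcal K$ by
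$$\Phi_1(G)=\int_KD_{11}\,d\lambda,\qquad\Phi_2(G)=\int_{\mathbb C}\operatorname{tr}D\,d\lambda_\Omega,$$
$$\Phi_3(G)=\sum_{i=1}^k\int_K\big(P_0^2G_{ii}-2P_0P_i\operatorname{Re}G_{i0}+P_i^2G_{00}\big)\,d\lambda .$$
By Step 1, $\Phi_1(G^N)$ has a positive limit and $\Phi_3(G^N)\to0$. The sequence $\Phi_2(G^N)$ is bounded: use Step 1 on the unit disc and $D_{ii}\le2(G_{ii}+G_{00})$ outside it.

Hence there is $c>0$ such that, for every $M>0$, the functional $\Phi_1-c\Phi_2-M\Phi_3$ is positive at some $G^N$, and so at one of its summands. Rescaling these summands gives a new sequence, again denoted by $G^N$, whose terms are all of type I or all of type II, with
$$\Phi_1(G^N)=1,\qquad\Phi_2(G^N)\le1/c,\qquad\Phi_3(G^N)\to0.$$
By Lemma 2.1.1(i), we may assume that $D^N(z,w)\to D(z,w)$ locally uniformly on $\mathbb C^2$. In particular $\int_KD_{11}\,d\lambda=1$.

Write $G^N(z)$ as the Gram matrix of vectors $u_0^N(z),\dots,u_k^N(z)$, using the given scalars for type II. Put
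$$d^N=u_1^N-u_0^N,\qquad q_i=\frac{P_i}{P_1-P_0},\qquad e_i^N=u_i^N-\frac{P_i}{P_0}u_0^N.$$
Since $\Phi_3(G^N)\to0$, each $e_i^N$ tends to $0$ in $L^2(K)$. Consequently
$$u_i^N-q_id^N=e_i^N-q_ie_1^N\to0\quad\text{in }L^2(K).\tag{2.2.1}$$

*Step 3. Type I is impossible.*

Put $F_i^N=G^N_{i1}-G^N_{i0}=\langle u_i^N,d^N\rangle$ and $g=D_{11}/(P_1-P_0)$. By (2.2.1), $F_i^N\to gP_i$ in $L^1(K)$. For $i\ge1$, the differences $F_i^N-F_0^N=D_{i1}^N$ converge uniformly with all derivatives.

For fixed $N$ we have $F_i^N=\sum_{a=1}^kh_i^a\Psi_a$, where the $h_i^a$ are holomorphic and the smooth functions $\Psi_a$ do not depend on $i$. With $\bar\partial=\partial/\partial\bar z$, the matrix $[\bar\partial^jF_i^N]_{i,j=0}^k$ therefore has rank at most $k$, so its determinant vanishes.

Subtract row $0$ from the other rows. The determinant is then linear in the derivatives of $F_0^N$, with coefficients that converge in $C^\infty$. We may thus pass to the limit in the sense of distributions in the interior of $K$, obtaining
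$$0=\det\big[\bar\partial^j(gP_i)\big]=g^{k+1}z^{k(k+1)/2}\det\big[P_i^{(j)}(|z|^2)\big].$$
By (P2), the last Wronskian is a nonzero polynomial in $|z|^2$. Hence $g=0$ on $K$, contrary to $\int_KD_{11}\,d\lambda=1$.

*Step 4. Type II is impossible.*

Now $d^N$ is a polynomial in $z,\bar z$ with $|d^N|^2=D^N_{11}$. By Lemma 2.1.1(i), we may assume that $d^N(z,w)$ converges to a nonzero entire function $d(z,w)$. Since $\bar\partial^nu_0^N=0$, (2.2.1) gives $\bar\partial^n(q_0d)=0$ in the interior of $K$. By analytic continuation,
$$\frac{\partial^n}{\partial w^n}\,\frac{P_0(zw)\,d(z,w)}{P_1(zw)-P_0(zw)}\equiv0.$$
Fix $z\ne0$ with $d(z,\cdot)\not\equiv0$. The fraction is then a nonzero polynomial in $w$ of degree less than $n$. By (P1) and (P3), it has at least $n$ zeros counted with multiplicity, a contradiction. ∎

## 3. Composition operators and the branching of their symbols

### 3.1. Injectivity

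From now on, $X$ is a standard Borel space, identified with a Borel subset of $\mathbb R$, and $m$ is a Borel probability measure on $X$. The Borel map $\phi\colon X\to X$ is nonsingular, that is, $m\circ\phi^{-1}\ll m$. A *weight* is a $\sigma$-finite Borel measure $\mu\sim m$. The operator $C_\phi f=f\circ\phi$ acts in $L^2(\mu)$ on its maximal domain.

If $X$ is countable and $m$ charges every point, the weights are the discrete measures of [3]. In particular, $\mathscr G_{\eta,\kappa}$ has vertices $x_0,\dots,x_\kappa$ and $x_{i,j}$, where $i,j\in\mathbb N$ and $i\le\eta$. Its symbol is given by
$$\phi(x_0)=\phi(x_{i,1})=x_\kappa,\qquad\phi(x_r)=x_{r-1}\ \ (1\le r\le\kappa),\qquad\phi(x_{i,j+1})=x_{i,j}.$$

Put $\mathsf h_j=d(\mu\circ\phi^{-j})/d\mu$, so that $\|f\circ\phi^j\|^2=\int|f|^2\mathsf h_j\,d\mu$. The space $\mathcal D^\infty=\mathcal D^\infty(C_\phi)$ is dense if and only if every $\mathsf h_j$ is finite a.e., and it is then a core [2, Section 4].

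If $f\in\mathcal D^\infty$, $|f_N|\le|f|$ and $f_N\to f$ a.e., then $f_N\in\mathcal D^\infty$ and $C_\phi^jf_N\to C_\phi^jf$ for all $j$. This gives the following reduction.

**(3.1.1)** *If Borel sets $X_N$ increase to $X$ modulo null sets, it suffices to check $Q[f]\ge0$ or $H_n[f]\ge0$ for simple functions in $\mathcal D^\infty$ that vanish outside some $X_N$.*

The next fact contrasts with the non-injective example in [4].

**Proposition 3.1.1.** *If $C_\phi$ is $1$-locally subnormal, then $m\circ\phi^{-1}\sim m$. Equivalently, $C_\phi$ is injective.*

*Proof.* The nonnegative polynomials $2z\bar z-\zeta z^2-\bar\zeta\bar z^2$, $|\zeta|=1$, show that $|\langle C_\phi^2f,f\rangle|\le\|C_\phi f\|^2$ on $\mathcal D^\infty$. Suppose $\mu(A)<\infty$ and $\mu(\phi^{-1}(A))=0$. Take $f=g+s\chi_A$ with $0\le g\in\mathcal D^\infty$, and let $s\to\infty$. We get $\int_Ag\circ\phi^2\,d\mu=0$. Countably many sets $\{g>0\}$ cover almost all of $X$, so nonsingularity gives $\mu(A)=0$. ∎

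### 3.2. Rays

In the rest of Section 3 we assume that $m\circ\phi^{-1}\sim m$. The disintegration theorem [8, 17.35] gives a Borel family of probability measures $m_x$ such that $m=\int m_x\,d(m\circ\phi^{-1})(x)$ and $m_x(\phi^{-1}\{x\})=1$ for $x$ in a conull Borel set $X_0$. We may assume that this holds for every $x$. To arrange it, replace $X$ by the intersection of the conull sets
$$X_{N+1}=\{x\in X_N:\phi(x)\in X_N,\ m_x(X_N)=1\}.$$

A *path* is a sequence $y=(y_l)_{l\in\mathbb Z}$ with $\phi(y_{l+1})=y_l$. Let $\mathbb P_x$ be the law of the path for which $y_0=x,y_1,y_2,\dots$ is the Markov chain with transition kernel $v\mapsto m_v$. Put $\mathbb P=\int\mathbb P_x\,dm(x)$. Under $\mathbb P$ the law of $y_1$ is equivalent to $m$. By the Markov property, the shift of paths preserves the measure class of $\mathbb P$. In particular, the law of every $y_l$ is equivalent to $m$.

A *ray* is a path with $y_l\ne y_0$ for all $l\ge1$. If $y_0$ is not periodic, the path is a ray. If $y_0$ has least period $p$, the path is a ray exactly when $y_p\ne y_0$.

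For $j\ge0$, let $b_j(x)$ be the least cardinality of a finite set carrying the measure
$$B\mapsto\mathbb P_x(y\text{ is a ray},\ y_j\in B),$$
with $b_j(x)=\infty$ if there is no such set. Define
$$r_n(x)=\min_{0\le j\le n}\big(b_j(x)+n-j\big).$$
Along any refining sequence of finite Borel partitions that separates points, the number of cells charged by this measure increases to $b_j(x)$. Hence $b_j$ is Borel. Also $b_0\le1$ and $b_j\le b_{j+1}$. On a discrete space, $b_j(x)$ simply counts the vertices $y_j$ on rays starting at $x$.

### 3.3. Regular symbols

Let $\mathrm{Br}$ be the set of points $x$ for which $m_x$ is not a point mass. The chain is deterministic until it first meets $\mathrm{Br}$. Thus the event $Z=\{y_l\notin\mathrm{Br}\text{ for all }l\in\mathbb Z\}$ has $\mathbb P_x$-probability $0$ or $1$. Call
$$I=\{x:\mathbb P_x(Z)=1\}$$
the *invertible part* of $\phi$. Since $Z$ is shift invariant, $\phi^{-1}(I)=I$ modulo $m$. On $I$, again modulo $m$, the map $\phi$ has a nonsingular inverse, which sends $x$ to the atom of $m_x$.

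Hopf's decomposition [10, Section 1.3] splits $I$, modulo $m$, into invariant sets $I_c$ and $I_d$. Here $I_d=\bigsqcup_{j\in\mathbb Z}\phi^j(W)$ for some Borel set $W$. Almost every point of any Borel set $A\subseteq I_c$ returns to $A$ infinitely often, under both $\phi$ and its inverse. If $b_0(x)=0$, then $x$ is a periodic point of $I$. Therefore
$$b_j\ge1\quad\text{a.e. outside }I_c.\tag{3.3.1}$$

We call $\phi$ *regular* if $m\circ\phi^{-1}\sim m$ and $m|_I$ is equivalent to a $\sigma$-finite $\phi$-invariant measure. Surjections of discrete spaces are regular, as one sees by taking counting measure on $I$. So are transformations that preserve $m$.

We shall need a way to make paths escape. Fix Borel sets $U_1,U_2,\dots$ that separate points. For $x\in\mathrm{Br}$, let $N(x)$ be the least $N$ with $0<m_x(U_N)<1$. Put
$$W_0=\{v\in\phi^{-1}(\mathrm{Br}):v\in U_{N(\phi(v))}\},\qquad W_1=\phi^{-1}(\mathrm{Br})\setminus W_0.$$
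Then $m_x(W_e)<1$ for all $x\in X$ and $e\in\{0,1\}$. Let $m_x^e$ be $m_x$ conditioned on $X\setminus W_e$. Let $\tau_e(v)$ be the least $j\ge0$ with $\phi^j(v)\in W_e$, and put $\tau_e(v)=0$ if there is none. Finally, set $\tau=\max(\tau_0,\tau_1)$. This is a finite Borel function.

**Proposition 3.3.1.**

(i) *If $C_\phi$ generates Stieltjes moment sequences for some weight $\mu$, then $\mathsf h_1=1$ a.e. on $I_c$, and $\phi$ is regular.*

(ii) *If $\phi$ is regular, there is a weight $\sigma$ such that $\sigma\circ\phi^{-1}\le2\sigma$ and $C_\phi$ is subnormal in $L^2(\sigma)$.*

*Proof.* (i) For real $s$ and $f\in\mathcal D^\infty$ we have $\int|f|^2(\mathsf h_2-2s\mathsf h_1+s^2)\,d\mu\ge0$. Hence $\mathsf h_1^2\le\mathsf h_2$ a.e. On $I$ we have $\mathsf h_2=\mathsf h_1\cdot(\mathsf h_1\circ\phi^{-1})$, so $\mathsf h_1\circ\phi\le\mathsf h_1$. Recurrence forces equality on $I_c$. Thus
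$$\mu(\phi^{-j}(A))=\int_A\mathsf h_1^j\,d\mu,\qquad A\subseteq I_c,\ j\in\mathbb Z.$$
Suppose $\mu(A)<\infty$ and either $\sup_A\mathsf h_1<1$ or $\inf_A\mathsf h_1>1$. Then these numbers are summable over $j\ge0$ or over $j\le0$. Recurrence and the Borel–Cantelli lemma give $\mu(A)=0$. So $\mathsf h_1=1$ on $I_c$, and $\mu|_{I_c}$ is invariant. On $I_d$, the sum of all translates of $m|_W$ is an equivalent $\sigma$-finite invariant measure.

(ii) For each $e$ with $m(W_e)>0$, run the chain with kernel $m^e$ from the distribution $m(\,\cdot\mid W_e)$. Let $\nu_{e,l}$ be the law of $y_l$, $l\in\mathbb Z$, and put $\sigma'=\sum_{e,l}2^l\nu_{e,l}$. Since $\nu_{e,l}$ is carried by $\{\tau\ge l\}$, this measure is finite on each set $\{\tau\le N\}$. Also $\sigma'\circ\phi^{-1}=2\sigma'$.

By shifting, $\nu_{e,l}$ is equivalent to the $\mathbb P$-law of $y_0$ on the event
$$\{y_{-l}\in W_e,\ \ y_j\notin W_e\text{ for }-l<j\le0\}.$$
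The union of these events is the complement of $Z$. Hence $\sigma'\sim m|_{X\setminus I}$. Let $\sigma$ be the sum of $\sigma'$ and a $\sigma$-finite invariant measure equivalent to $m|_I$. Then $C_\phi$ is the orthogonal sum of an isometry and $\sqrt2$ times an isometry, so it is subnormal. ∎

## 4. Criteria for hyponormality and subnormality

### 4.1. Counting generators

Assume that $m\circ\phi^{-1}\sim m$. Call a Borel set $A$ *sparse* if, for every $l\ge1$, the conditions $x\in A$ and $\phi^l(x)\in A$ imply $\phi^l(x)=x$. Put $Y(A)=\bigcup_{j\ge0}\phi^{-j}(A)$. Disjoint subsets $A',A''$ of a sparse set have disjoint sets $Y(A')$ and $Y(A'')$. Below, modules consist of functions modulo $m$, and $z$ acts by composition with $\phi$.

**Lemma 4.1.1.** *Let $A$ be sparse, with $1\le b_j\le b<\infty$ on $A$. Let $g_1,\dots,g_s$ be simple Borel functions vanishing outside $\bigcup_{i=0}^j\phi^{-i}(A)$. Then $A$ has a countable Borel partition such that, for each part $A'$, the functions $g_a\chi_{Y(A')}$ generate a module with at most $b$ generators.*

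*Proof.* Let $y$ be a ray starting in $A$. By sparseness, $g_a(y_l)=0$ for $l>j$. For $l<0$, these values are periodic if $y_0$ is periodic, and zero otherwise. Thus
$$v(y)=\Big(\sum_lg_a(y_l)z^l\Big)_{a=1}^s,\qquad|z|>1,$$
is a vector of rational functions. It depends only on $y_j$ and ranges over a countable set.

Let $V(x)$ be the set of values that $v$ takes on rays with positive $\mathbb P_x$-probability. It has between $1$ and $b$ elements. Partition $A$ according to $V(x)$, and let $V(x)=V$ on the part $A'$. Put
$$\mathcal N=\Big\{w\in\mathbb C[z]^s:\sum_aw_av_a=0\text{ for all }v\in V\Big\}.$$
The module $\mathbb C[z]^s/\mathcal N$ embeds in $\mathbb C(z)^V$, so it is free of rank at most $b$. It remains to prove that $g=\sum_aw_a\cdot(g_a\chi_{Y(A')})$ vanishes a.e. whenever $w\in\mathcal N$.

The function $g$ vanishes outside $Y(A')$. The factor $\chi_{Y(A')}$ does not alter the values of $g_a$ along rays starting in $A'$. Hence, for every $x\in A'$, we have $g(y_l)=0$ for all $l\in\mathbb Z$ along $\mathbb P_x$-almost every ray. Rays have positive probability, so $g$ vanishes on the forward orbit of $x$. These orbits contain all periodic points of $Y(A')$.

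Next, suppose that $y_d$ is non-periodic and that its forward orbit first enters $A'$ after $d$ steps, at $y_0$. Then $y$ is a ray: a return to $y_0$ at a time $l\le d$ would contradict first entrance, and a later return would make $y_d$ periodic. Since the law of $y_d$ is equivalent to $m$, it follows that $g=0$ at almost every non-periodic point of $Y(A')$. ∎

### 4.2. When $k$ vectors suffice

**Theorem 4.2.1.** *Suppose $C_\phi$ is $k$-locally subnormal.*

(i) *If $r_n\le k$ a.e., then $C_\phi$ is $n$-hyponormal.*

(ii) *If $b_j\le k$ a.e. for every $j$, then $C_\phi$ is subnormal.*

*Proof.* By Propositions 3.1.1 and 3.3.1, $L^2(\mu|_{I_c})$ reduces $C_\phi$ to an isometry. In view of (3.1.1), we need only consider simple functions in $\mathcal D^\infty$ that vanish on $I_c$.

(i) Put $f_i^A=f_i\chi_{\phi^{-i}(A)}$. Since $C_\phi^lf_i^A$ vanishes outside $\phi^{-i-l}(A)$, every countable Borel partition of $X\setminus I_c$ gives
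$$H_n[f_0,\dots,f_n]=\sum_AH_n[f_0^A,\dots,f_n^A].$$
Using (3.3.1), choose the partition, modulo $m$, so that on each $A$ we have $1\le b_j\le b:=k-n+j$ for a fixed $j\le n$. We may also require each $A$ either to be sparse or to contain no periodic point. For this, sort the periodic points by their position within their cycles in the order of $\mathbb R$.

It suffices to refine the partition so that $f_0^A,\dots,f_j^A$ generate a module with at most $b$ generators. Then $f_0^A,\dots,f_n^A$ lie in a module with at most $k$ generators, and every summand above is nonnegative. For sparse $A$, Lemma 4.1.1 supplies the refinement.

If $A$ has no periodic point, all paths starting in $A$ are rays. Under $\mathbb P_x$, the vector $(f_0(y_0),\dots,f_j(y_j))$ almost surely takes at most $b$ values. Refine the partition so that this set of values does not depend on $x\in A$. Since
$$(C_\phi^{j-i}f_i^A)(y_j)=f_i(y_i)\chi_A(y_0),$$
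the functions $C_\phi^{j-i}f_i^A$, $0\le i\le j$, span a vector space of dimension at most $b$. The injective map $C_\phi^j$ therefore embeds the module in question into a module with at most $b$ generators. This proves (i).

(ii) Let $X'$ consist of the points outside $I_c$ that are not eventually periodic. We first find a Borel function $\vartheta\colon X'\to\mathbb Z$ with $\vartheta\circ\phi=\vartheta+1$ a.e. On $I_d$ it comes from Hopf's decomposition.

For almost every non-periodic $x$, the measure $m_x$ is finitely supported, and $b_{j+1}(x)=\sum_vb_j(v)$, the sum being taken over its atoms. Hence, almost surely on $\{y_0\in X'\}$,
$$b_{j+1}(y_l)\ge b_j(y_{l+1})+\chi_{\mathrm{Br}}(y_l),\qquad l\in\mathbb Z,\ j\ge0.\tag{4.2.1}$$
Such a path meets $\mathrm{Br}$ fewer than $k$ times. If $y_0\notin I$, let $\vartheta$ be the least $l\in\mathbb Z$ with $y_l\in\mathrm{Br}$. This is almost surely a function of $y_0$, because the chain is deterministic until it meets $\mathrm{Br}$. Shifting the path gives $\vartheta\circ\phi=\vartheta+1$.

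Let $A_N$ consist of $\{\vartheta=N\}$ and the least points of the cycles outside $I_c$. After deletion of a null set, $A_N$ is sparse and $1\le b_{2N}\le k$ on it. The sets $\bigcup_{i=0}^{2N}\phi^{-i}(A_N)$ increase to $X\setminus I_c$ modulo $m$.

Take simple $f_1,\dots,f_s\in\mathcal D^\infty$ vanishing outside one of these sets, and apply Lemma 4.1.1. The sets $Y(A')$ are disjoint and contain their own preimages. Hence, for every positive matrix polynomial $Q$,
$$Q[f_1,\dots,f_s]=\sum_{A'}Q[f_1\chi_{Y(A')},\dots,f_s\chi_{Y(A')}]\ge0.$$
By (3.1.1) and Theorem 1.2.1, $C_\phi|_{\mathcal D^\infty}$ is subnormal. Since $\mathcal D^\infty$ is a core, so is $C_\phi$. ∎

## 5. Exotic composition operators

### 5.1. General scheme

We transfer the functional of Theorem 2.2.1 to $X$ along $k+1$ random rays with a common starting point.

**Lemma 5.1.1.** *Suppose $m\circ\phi^{-1}\sim m$ and $m(\{r_n>k\})>0$, and let $\sigma$ be a weight. Then there are a Borel set $A$ with $\sigma(A)<\infty$, real simple functions $c_0=1,c_1,\dots,c_n$, polynomials $P_0,\dots,P_k$ satisfying* (P1)–(P3)*, an integer $n'$, and random paths $y^0,\dots,y^k$ on one probability space with the following properties. The law $\nu^i_l$ of each $y_l^i$ is absolutely continuous with respect to $m$, and almost surely:*

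(a) *$y_0^0=\dots=y_0^k\in A$, and $y_l^i\notin A$ for all $i$ and all $l\ge1$;*

(b) *$\tau(y_l^i)\ge l-n'$ for all $i$ and $l$;*

(c) *$\sum_{j=0}^nc_j(y_j^i)t^j=P_i(t)$ for all $i$.*

*Proof. Step 1. The cells.* Fix a refining sequence of finite Borel partitions that separates points and in which $W_0$ and $W_1$ are unions of cells. If $r_n(x)>k$, then $k\le n$ and $b_{n-k+i}(x)\ge i+1$ for $0\le i\le k$.

In a sufficiently fine partition we can therefore choose cells $B_1^i,\dots,B_n^i$, successively for $i=0,\dots,k$, so that
$$B^i_{n-k+i}\ne B^{i'}_{n-k+i},\qquad 0\le i'<i\le k,\tag{5.1.1}$$
and so that each event
$$\mathcal E_i=\{y\text{ is a ray},\ y_j\in B_j^i\text{ for }1\le j\le n\}$$
has positive $\mathbb P_x$-probability. There are only countably many choices, so one of them works for all $x$ in a Borel set $A\subseteq\{r_n>k\}$ of positive measure.

*Step 2. The polynomials.* For $1\le j\le n$, let $c_j$ be constant on each cell, and treat its values as real parameters. Put
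$$P_i(t)=1+\sum_{j=1}^nc_j(B_j^i)t^j.$$
Condition (P1) holds on a nonempty open set of parameters, namely near a choice for which all $P_i$ equal one polynomial with $n$ simple zeros in $(1,\infty)$.

Consider the determinant of the coefficients of $1,t^{n-k+1},\dots,t^n$ in $P_0,\dots,P_k$. Set $c_{n-k+i}(B^i_{n-k+i})=1$ for $1\le i\le k$, and set all other parameters equal to $0$. By (5.1.1), the matrix is then triangular with unit diagonal. So the determinant is a nonzero polynomial in the parameters.

The same is true of the resultant of $P_0$ and $P_1$, because both can be given degree $n$ with $P_1-P_0$ a nonzero multiple of $t^{n-k+1}$. We can thus fix parameters for which (P1)–(P3) hold.

*Step 3. The paths.* Since $b_n\ge2$ on $A$, a chain starting in $A$ meets $\mathrm{Br}$ before time $n$. Hence, for each $i$, one of the cells $B_j^i$ lies in $W_{e(i)}$ for some $e(i)\in\{0,1\}$.

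Shrink $A$, keeping its measure positive, so that $\sigma(A)<\infty$ and some $n'\ge n$ bounds both $\tau$ on $A$ and the periods of the periodic points of $A$. Shrink it again so that
$$x,\phi^l(x)\in A,\quad1\le l\le2n'\quad\Longrightarrow\quad\phi^l(x)=x.\tag{5.1.2}$$
This is possible because each $x$ lies in a cell of one of our partitions that omits all the points $\phi^l(x)\ne x$, $l\le2n'$, and there are countably many cells.

Choose $x$ with law $m(\,\cdot\mid A)$. Given $x$, choose the paths independently: $y^i$ follows $\mathbb P_x(\,\cdot\mid\mathcal E_i)$ up to time $n'$ and the kernel $m^{e(i)}$ afterwards. On each finite time interval its law is absolutely continuous with respect to $\mathbb P$, so $\nu_l^i\ll m$. Property (c) holds by construction. The path $y^i$ meets $W_{e(i)}$ by time $n$ and avoids it after time $n'$, which gives (b).

By (b), $y_l^i\notin A$ for $l>2n'$. Each $y^i$ is a ray, since this property is decided by time $n'$. Thus (5.1.2) gives $y_l^i\notin A$ for $1\le l\le2n'$ as well. ∎

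### 5.2. The classification

**Theorem 5.2.1.** *Let $\phi$ be a nonsingular transformation of a standard probability space $(X,m)$, and let $k,n\in\mathbb N$. The following conditions are equivalent:*

(i) *there is a $\sigma$-finite measure $\mu\sim m$ such that $C_\phi$ in $L^2(\mu)$ is $k$-locally subnormal and not $n$-hyponormal;*

(ii) *$\phi$ is regular and $r_n>k$ on a set of positive measure.*

*Every operator in* (i) *is injective and generates Stieltjes moment sequences. Moreover, suppose* (ii) *holds and $\{a_j\}$ is any nondecreasing positive sequence with $\sum_j1/a_j<\infty$. Then $\mu$ can be chosen so that, in addition, $C_\phi$ is $(n-1)$-hyponormal and*
$$\mathsf h_j(x)^{1/(2j)}=O(a_j)\quad\text{as }j\to\infty,\ \text{ for a.e. }x.\tag{5.2.1}$$

*Proof.* Injectivity and (i)$\Rightarrow$(ii) follow from Propositions 3.1.1 and 3.3.1 and Theorem 4.2.1(i). The moment property was noted in Section 1.2.

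Assume (ii). Replacing $a_j$ by $\min(a_j,j^2)$, we may suppose that $a_j\le j^2$. Take $\sigma$ from Proposition 3.3.1(ii), then the objects of Lemma 5.1.1, and then the functional $\Lambda$ of Theorem 2.2.1. Write $\mathbb E$ for expectation over the random paths.

*Step 1. A positive measure.* Let $\mathcal F$ be the space of bounded Borel functions $f$ for which there is an integer $d$ such that $f(y_l^i)=0$ almost surely for all $i$ and all $l>d$. This space is invariant under composition with $\phi$. By (b), it contains every bounded Borel function that vanishes outside some $\{\tau\le N\}$.

For a parameter $R\ge2$ and $f\in\mathcal F$, put
$$\widehat f_i(z)=\sum_{l\in\mathbb Z}f(y_l^i)(Rz)^l,\qquad0\le i\le k.$$
The paths agree for $l\le0$, so $\widehat f\in\mathcal M$ almost surely. Also $\widehat{f\circ\phi}=Rz\widehat f$. Define
$$\gamma_l^i=\int_{|z|>1}|Rz|^{2l}\psi_i(|z|^2)\,d\lambda_\Omega,\qquad\varrho=\sum_{i=0}^k\sum_{l\in\mathbb Z}\gamma_l^i\,\frac{d\nu_l^i}{dm}.$$
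We have $\gamma_l^i=O(R^{2l})$ as $l\to-\infty$. Together with (b), this shows that the series converges absolutely in $L^1(m)$ on each $\{\tau\le N\}$. Parseval's identity on circles gives
$$\int f\bar g\,\varrho\,dm=\mathbb E\,\Lambda\big(\widehat f_0\overline{\widehat g_0},\dots,\widehat f_k\overline{\widehat g_k}\big),\qquad f,g\in\mathcal F,\tag{5.2.2}$$
with all sums and integrals absolutely convergent. For $f=g$, the argument of $\Lambda$ is the diagonal of a matrix of type II. Hence $\varrho\ge0$ a.e. Put $\mu_R=\varrho\,m$.

*Step 2. The inequalities that hold.* Compute the forms $Q$ and $H_j$ on $\mathcal F$ with respect to $\mu_R$. If $Q$ has size $k$, then (5.2.2) gives
$$Q[f_1,\dots,f_k]=\mathbb E\,\Lambda(G_{00},\dots,G_{kk}),$$
where $G$ is the type I matrix built from $Q(Rz)$ and the transforms of $f_1,\dots,f_k$. This is nonnegative. Likewise,
$$H_j[f_0,\dots,f_j]=\mathbb E\,\Lambda(|u_0|^2,\dots,|u_k|^2),\qquad u_i=\sum_{l=0}^j(R\bar z)^l\,(\widehat{f_l})_i .\tag{5.2.3}$$
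For $j=n-1$ the matrix $[u_i\bar u_{i'}]$ is of type II, so $H_{n-1}\ge0$ on $\mathcal F$.

*Step 3. The inequality that fails.* Set $f_j=R^{-2j}c_j\chi_{\phi^{-j}(A)}$ for $0\le j\le n$. By (a), $f_j(y_l^i)=0$ for $l>j$. Thus $f_j\in\mathcal F\cap L^2(\sigma)$. In the functions $u_i$ of (5.2.3), the values $f_j(y_j^i)$ contribute exactly $P_i(|z|^2)$, by (c). The values with $l<j$ contribute at most a constant times
$$\sum_{j=0}^n\sum_{l<j}R^{l-j}|z|^{j+l}=O\big(|z|^{2n}/R\big).$$
This estimate is uniform in $|z|>1$ and in the paths. Therefore
$$H_n[f_0,\dots,f_n]\longrightarrow\Lambda(P_0^2,\dots,P_k^2)<0\qquad(R\to\infty).$$

Fix $R$ for which the left side is negative. The forms depend linearly on the measure, so it remains negative for $\mu=\mu_R+\varepsilon\sigma$ when $\varepsilon>0$ is small. This $\mu$ is a weight. The space $\mathcal F\cap L^2(\sigma)$ is dense in $L^2(\mu)$ and contained in $\mathcal D^\infty$. On it, the inequalities of Step 2 hold for $\mu$, because they hold for both $\mu_R$ and $\sigma$. By (3.1.1), they extend to $\mathcal D^\infty$. Thus $C_\phi$ is $k$-locally subnormal and $(n-1)$-hyponormal, but not $n$-hyponormal.

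*Step 4. Growth.* On $\{\tau\le N\}$, with $d=N+n'$, the $m$-density of $\mu_R\circ\phi^{-j}$ is $\sum_i\sum_{l\le d}\gamma_{l+j}^i\,d\nu_l^i/dm$. By (2.1.1),
$$|\gamma^i_{l+j}|\le\pi\|\psi_i\|_\infty R^{2l+2j}(a_1\cdots a_{j+d+2})^2,\qquad l\le d.$$
The series $\sum_{l\le d}R^{2l}\,d\nu_l^i/dm$ is finite a.e. Moreover,
$$a_1\cdots a_{j+d+2}\le a_j^j\,(j+d+2)^{2d+4},\qquad\sigma\circ\phi^{-j}\le2^j\sigma .$$
These estimates give (5.2.1). ∎

**Theorem 5.2.2.** *Let $\phi$ and $k$ be as above. Some weight makes $C_\phi$ $k$-locally subnormal but not subnormal if and only if $\phi$ is regular and $\sup_jb_j>k$ on a set of positive measure.*

*Proof.* Necessity follows from Propositions 3.1.1 and 3.3.1 and Theorem 4.2.1(ii). Conversely, if $b_j(x)>k$, then $b_i(x)\ge1$ for all $i$ and $b_i(x)>k$ for $i\ge j$. Hence $r_{j+k}(x)>k$, and Theorem 5.2.1 applies. ∎

### 5.3. Two classes of symbols

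**Corollary 5.3.1.** *Let $\eta\in\mathbb N\cup\{\infty\}$ and $\kappa\ge0$. The graph $\mathscr G_{\eta,\kappa}$ carries a $k$-locally subnormal composition operator that is not $n$-hyponormal if and only if $k\le n$ and $k<\eta$. Over this graph, $k$-local subnormality implies subnormality if and only if $k\ge\eta$.*

*Proof.* The symbol is surjective. We have $b_0=1$ and $b_j\le\eta$ everywhere, while $b_j(x_\kappa)=\eta$ for $j\ge1$. Thus $\max r_n=\min(n+1,\eta)$. Apply Theorems 5.2.1 and 5.2.2. ∎

In particular, the non-hyponormal operators over $\mathscr G_{1,\kappa}$ found in [4] are not $1$-locally subnormal.

**Corollary 5.3.2.** *Suppose $\phi$ preserves the probability measure $m$.*

(i) *If $\phi$ is invertible modulo $m$, then $C_\phi$ is unitary for every weight for which it generates Stieltjes moment sequences.*

(ii) *Otherwise, some weight makes $C_\phi$ $1$-locally subnormal and not hyponormal. Moreover, for every $k$, some weight makes it $k$-locally subnormal and not subnormal.*

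*Proof.* (i) Here $X=I_c$ modulo $m$, and Proposition 3.3.1(i) applies.

(ii) Here $m(\mathrm{Br})>0$. The set $F$ of periodic points satisfies $F\subseteq\phi^{-1}(F)$, so $F=\phi^{-1}(F)$ modulo $m$. Since $\phi$ is injective on $F$, almost no point of $\mathrm{Br}$ is eventually periodic. Hence $r_1=2$ a.e. on $\mathrm{Br}$, and Theorem 5.2.1 gives the first assertion.

If $b_j\le k$ a.e. for all $j$, then by (4.2.1) almost every point of $\mathrm{Br}$ would return to $\mathrm{Br}$ only finitely often. This contradicts Poincaré's recurrence theorem. Now apply Theorem 5.2.2. ∎

For example, the map $x\mapsto2x\bmod1$ with Lebesgue measure has $b_j=2^j$ and $r_n=n+1$ a.e. So for each $k$, some positive density on $[0,1)$ makes its composition operator $k$-locally subnormal and not $k$-hyponormal.

### 5.4. Addendum: an explicit example

The measures in Theorem 5.2.1 come from the Hahn–Banach theorem. For $k=n=1$ and the graph $\mathscr G_{2,0}$, one can write the masses down.

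**Theorem 5.4.1.** *On $\mathscr G_{2,0}$ put*
$$\mu(x_0)=\frac13,\qquad\mu(x_{1,j})=\int_0^1(2+s^2)^{j-1}\,ds,\qquad\mu(x_{2,j})=\int_1^\infty(2+s^2)^{j-1}e^{-\sqrt s/6}\,ds .$$
*Then $C_\phi$ is injective, $1$-locally subnormal and not hyponormal.*

*Proof.* The symbol is surjective, so $C_\phi$ is injective. For $f=\chi_{\{x_0\}}$ and $g=\chi_{\{x_{1,1}\}}$ we have
$$|\langle C_\phi f,g\rangle|^2=1>\tfrac13\cdot\tfrac73=\|f\|^2\|C_\phi g\|^2.$$
Hence $C_\phi$ is not hyponormal.

Let $d\alpha=\frac2\pi\frac{ds}{1+s^2}$ on $(0,\infty)$. Let $\omega_s$ be harmonic measure at the point $1$ for the disc $|z|^2<2+s^2$. Its density with respect to normalized arc length is $(1+s^2)/|z-1|^2$.

*Step 1. Every nonnegative polynomial $Q$ in $z,\bar z$ with $Q(1)>0$ satisfies*
$$\iint\log Q\,d\omega_s\,d\alpha(s)\ge\log Q(1).\tag{5.4.1}$$

The measure $\int\omega_s\,d\alpha(s)$ has planar density $\pi^{-2}|z-1|^{-2}(|z|^2-2)^{-1/2}$ on $|z|^2>2$, which is M. Riesz's classical kernel for this disc. In the coordinates $z=1+e^{\mathrm i\theta}/u$, with $0\le\theta<\pi$ and $u$ real, it becomes
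$$\frac{d\theta}{\pi}\cdot\frac{du}{\pi\sqrt{1+2u\cos\theta-u^2}} .$$
The second factor is the arcsine, or equilibrium, distribution of an interval containing $0$. The mean $U(\zeta)$ of $\log|u-\zeta|$ under this distribution attains its minimum over $\mathbb C$ at every point of the interval (cf. [12, Section 3.3]). So $\log|1-\zeta/u|$ has mean $U(\zeta)-U(0)\ge0$. Factoring $Q(1+e^{\mathrm i\theta}/u)=Q(1)\prod_l(1-\zeta_l/u)$ proves (5.4.1).

*Step 2. A polynomial model.* For finitely supported $f$, put
$$p_i(z)=f(x_0)+(z-1)\sum_{j\ge1}f(x_{i,j})z^{j-1},\qquad i=1,2.$$
Replacing $f$ by $C_\phi f$ multiplies both polynomials by $z$. Let $i(s)=1$ and $\rho(s)=1$ for $s\le1$, and let $i(s)=2$ and $\rho(s)=e^{-\sqrt s/6}$ for $s>1$. Expanding $p_i/(z-1)$ in a Laurent series gives
$$\int|p_i|^2\,d\omega_s=|f(x_0)|^2+(1+s^2)\sum_{j\ge1}|f(x_{i,j})|^2(2+s^2)^{j-1}.$$
After integration and polarization, we obtain for every scalar polynomial $Q$
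$$\frac2\pi\,Q[f]=\iint Q\,|p_{i(s)}|^2\,d\omega_s\,\rho(s)\,d\alpha(s)-\xi\,Q(1)|f(x_0)|^2,\tag{5.4.2}$$
where $\xi=\int\rho\,d\alpha-\frac2{3\pi}$. Since $\int\log\rho\,d\alpha\ge-\frac1{3\pi}\int_1^\infty s^{-3/2}\,ds=-\frac2{3\pi}$, we have
$$\xi\le1-\frac2{3\pi}\le\exp\int\log\rho\,d\alpha .$$

*Step 3. Positivity.* Let $Q\ge0$. If $Q(1)f(x_0)=0$, then (5.4.2) is clearly nonnegative. Otherwise, subharmonicity gives $\int\log|p_i|\,d\omega_s\ge\log|p_i(1)|=\log|f(x_0)|$. By Jensen's inequality and (5.4.1), the double integral in (5.4.2) is at least
$$Q(1)|f(x_0)|^2\exp\int\log\rho\,d\alpha\ \ge\ \xi\,Q(1)|f(x_0)|^2.$$
Hence $Q[f]\ge0$. By (3.1.1), this holds for all $f\in\mathcal D^\infty$. ∎

Theorem 5.5.2 of [3] also records indices of determinacy of the sequences $\{\mathsf h_j(x)\}_{j=0}^\infty$ for its examples. We make no assertion about these indices for the operators constructed here.
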